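# The entropic sum–difference inequality from two integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madiman and Kontoyiannis proved that $h(X+Y)+h(X)+h(Y)\le 3h(X-Y)$ for independent random variables on a Polish locally compact abelian group. We prove this from the definition of entropy, using two elementary integrals and $\log t\le t-1$. The proof uses no conditioning, no mutual information and no earlier entropy inequality. The same method gives their triangle, subadditivity and conditional bounds for the Ruzsa divergence.

## 1. The theorem and its earlier proofs

Let $G$ be a Polish locally compact abelian group with Haar measure $dx$. A random variable $U$ with density $f$ has entropy $h(U)=-\mathbb E\log f(U)$. This is Shannon entropy when $G$ is discrete and differential entropy when $G=\mathbb R^n$. The *Ruzsa divergence* is
$$d_R(X\|Y)=h(X-Y)-h(X),$$
where $X$ and $Y$ are taken independent.

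The central theme of Madiman and Kontoyiannis [MK] is that the entropies of a sum and of a difference constrain each other. We take as their main theorem the general form of this statement, their Theorem 7. All theorem numbers from [MK] refer to the arXiv version.

**Theorem A.** *Let $X,Y$ be independent $G$-valued random variables with $h(X)$, $h(Y)$ and $h(X-Y)$ finite. Then $h(X+Y)$ is well defined, and*
$$h(X+Y)+h(X)+h(Y)\le 3h(X-Y).$$
*Equivalently, $d_R(X\|-Y)\le 2d_R(X\|Y)+d_R(Y\|X)$.*

### Earlier proofs

Theorem A is the entropy analogue of Ruzsa's inequality $|A+B|\,|A|\,|B|\le|A-B|^3$ [R1]. The discrete case is in Tao [T, Theorem 1.10], the real case in [KM], and the general case in [MK]. These proofs construct two copies of $(X,Y)$ that are conditionally independent given $X-Y$, together with a third, independent copy. Lau and Nair [LN] use the same construction for a more general discrete inequality.

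The simplest earlier proof that I know is due to Li, Gavalakis and Kontoyiannis [LGK, §2.3]. Up to interchanging $X$ and $Y$, and with $Y'$ an independent copy of $Y$, it reads
$$
\begin{aligned}
h(X+Y)&\le h(X+Y-Y')\\
&\le h(X-Y')+h(Y-Y')-h(Y)\\
&\le 3h(X-Y)-h(X)-h(Y).
\end{aligned}\tag{1}
$$
The second step quotes the submodularity inequality for sums [KV, M]. The third quotes the entropic Ruzsa triangle inequality [R2, T]. On a general group these are Theorems 3 and 1 of [MK], and each has its own data-processing proof.

### What is new

We keep the auxiliary variable $X+Y-Y'$ of [LGK] and dispense with both quoted theorems. They are replaced by one explicit ratio of densities, called $A$ below, whose mean is bounded by a change of variables and a single cancellation. Proving entropy inequalities from $\log t\le t-1$ is classical; see [G, Chapter 2]. The contribution is this particular ratio and the resulting proof.

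Section 2 is the complete proof, and Section 3 compares it with the earlier ones. Section 4 proves Theorems 1–4 and 6 of [MK] by the same method, and corrects the constants in its Theorem 5.

## 2. Proof of Theorem A

We use Tonelli's theorem and the invariance of Haar measure under $x\mapsto c+x$ and $x\mapsto c-x$. Densities are taken finite everywhere: one defined by an integral is set to $0$ on the null set where that integral diverges. A fraction with denominator $0$ is read as $0$.

Let $f,g,p,s$ be the densities of $X$, $Y$, $X-Y$, $X+Y$. Let $(X',Y')$ be an independent copy of $(X,Y)$. Then $Y+(X-Y')$ has density
$$r(t)=\int g(y)\,p(t-y)\,dy .$$
Put
$$
A=\frac{p(X-Y')\,p(X'-Y')\,p(X'-Y)}{f(X')\,g(Y')\,r(X+Y-Y')},
\qquad
B=\frac{r(X+Y-Y')}{s(X+Y)} .
$$
Each factor is a density evaluated at a random variable having that density, so $A,B>0$ almost surely. We show that both have mean at most $1$.

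For $B$, the density $s$ of $X+Y$ cancels:
$$\mathbb E B\le\iint g(y')\,r(z-y')\,dz\,dy'=1 .$$

For $A$, the densities of $X'$ and $Y'$ cancel:
$$
\mathbb E A\le\int_{G^4} f(x)\,g(y)\,\frac{p(x-y')\,p(x'-y')\,p(x'-y)}{r(x+y-y')}\,dy'\,dx'\,dy\,dx .
$$
Replace $y'$ by $u=x'-y'$, and then $x'$ by $v=x'-y$. The argument of $r$ becomes $t=x+u-v$, which does not involve $y$. Also $x-y'=t-y$. Hence, by the definition of $r$,
$$
\mathbb E A\le\int_{G^3} f(x)\,p(u)\,p(v)\left(\int\frac{g(y)\,p(t-y)}{r(t)}\,dy\right)du\,dv\,dx\le 1 .
$$

The factor $r$ cancels in $AB$, and $\log(AB)\le(A-1)+(B-1)$. Therefore
$$
h(X+Y)+h(X)+h(Y)-3h(X-Y)=\mathbb E\log(AB)\le \mathbb EA+\mathbb EB-2\le0 .
$$
The expectation is legitimate. Indeed, $\log(AB)$ is bounded above by an integrable variable, and all its terms other than $-\log s(X+Y)$ are integrable by hypothesis. This also shows that $h(X+Y)$ is well defined. ∎

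## 3. Comparison

For a reader who takes the two quoted theorems for granted, (1) is already short. The comparison here is between complete proofs, so the middle column includes the proofs in [MK] of those two theorems.

| Ingredient | [MK] | [LGK] | Section 2 |
|---|---|---|---|
| Conditionally independent copies | yes | no | no |
| Ruzsa triangle inequality | no | yes | no |
| Submodularity for sums | no | yes | no |
| Data processing and chain rules | yes | yes | no |
| Invariance of joint entropy under linear maps | yes | yes | no |
| Entropies other than the four in the statement | yes | yes | no |

The saving is not only a change of language. If $q$ is the density of $Y-Y'$, then
$$
A=\frac{p(X-Y')\,q(Y-Y')}{g(Y')\,r(X+Y-Y')}\cdot\frac{p(X'-Y')\,p(X'-Y)}{f(X')\,q(Y-Y')} .
$$
The two factors correspond to the last two steps of (1), and translating (1) into densities would require a separate estimate for each. In general, a product of variables of mean at most $1$ need not have mean at most $1$. This product does, and the calculation is no harder than the one for the first factor alone (Lemma B(b) below). The triangle step needs no argument of its own, and $q$ never appears.

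There are two further gains.

* No auxiliary entropy has to exist or be finite. In [MK], such questions are covered by a standing finiteness assumption.
* The proof gives a tail bound with no assumption on entropies at all. Since $\sqrt{AB}\le(A+B)/2$, Markov's inequality gives, for every $\tau>0$,
$$
\mathbb P\left(\log\frac{p(X-Y')\,p(X'-Y')\,p(X'-Y)}{f(X')\,g(Y')\,s(X+Y)}\ge\tau\right)\le e^{-\tau/2}.
$$

## 4. The other inequalities for the Ruzsa divergence

Nothing in this section is needed for Theorem A. As in [MK], the entropies occurring in each statement are assumed finite. We use the definitions
$$h(U\mid V)=h(U,V)-h(V),\qquad I(U;V)=h(U)+h(V)-h(U,V),$$
$$d_R(U\|V\mid W)=h(U-V\mid W)-h(U\mid W),\qquad \tilde d_R(U\|V)=h(U-V)-h(U).$$
In the conditional divergence, $U$ and $V$ are conditionally independent given $W$. In $\tilde d_R$, they may be dependent.

Write $[U]$ for the density of $U$ evaluated at $U$, and likewise for tuples. Thus $h(U)=-\mathbb E\log[U]$. If $L_1,\dots,L_m$ are positive and each has mean at most $1$, then
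$$\mathbb E\log(L_1\cdots L_m)\le\sum_i(\mathbb EL_i-1)\le0.\tag{2}$$
Factors that cancel in the product need not have integrable logarithms.

**Lemma B.** *Each of the following has mean at most $1$.*

*(a) For tuples $U,V$ with a joint density:*
$$\frac{[U]\,[V]}{[U,V]}.$$

*(b) For independent $X,Y,Z$ with densities:*
$$\frac{[X+Z]\,[Y+Z]}{[X+Y+Z]\,[Z]}.$$

*(c) For $Z_0,\dots,Z_n$ with a joint density, and any probability density $k$ on $G^n$:*
$$\frac{k(Z_0-Z_1,\dots,Z_{n-1}-Z_n)\,[Z_0,Z_n]}{[Z_0-Z_n]\,[Z_0,\dots,Z_n]}.$$

*Proof.* (a) The joint density cancels, leaving the integral of a product of two densities.

(b) Let $f,g,a,b$ be the densities of $X,Y,X+Z,Y+Z$. Then $X+Y+Z$ has density $r=g*a$. The density of $Z$ cancels. After replacing $z$ by $u=y+z$, the mean is at most
$$\iint f(x)\,b(u)\left(\int\frac{g(y)\,a(x+u-y)}{r(x+u)}\,dy\right)du\,dx\le1 .$$

(c) Let $m$ be the density of $(Z_0,Z_n)$. Then $Z_0-Z_n$ has density $r(t)=\int m(t+z,z)\,dz$. The full joint density cancels. Replace $z_{i-1}$ by $u_i=z_{i-1}-z_i$ for $i=1,\dots,n$ in turn, and put $t=u_1+\dots+u_n$. The mean is at most
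$$\int_{G^n} k(u)\left(\int\frac{m(t+z_n,z_n)}{r(t)}\,dz_n\right)du\le1 .\qquad∎$$

Part (c) is an integral form of Ruzsa's injection argument for sets. For $n=2$, the corresponding discrete entropy inequality is implicit in the proof of [GMT, Lemma 1.1].

### The triangle inequality and its sharpening ([MK], Theorems 1 and 2)

For independent $X_1,X_2,X_3$, the ratio in (c) is
$$\frac{k(X_1-X_2,\,X_2-X_3)}{[X_1-X_3]\,[X_2]}.$$
Take $k$ first to be the product of the densities of the two differences, and then to be their joint density. By (2),
$$
\begin{aligned}
h(X_1-X_3)+h(X_2)&\le h(X_1-X_2)+h(X_2-X_3),\\
h(X_1-X_3)+h(X_2)&\le h(X_1-X_2,\,X_2-X_3).
\end{aligned}
$$
Subtracting $h(X_1)+h(X_2)$ gives the two theorems:
$$
\begin{aligned}
d_R(X_1\|X_3)&\le d_R(X_1\|X_2)+d_R(X_2\|X_3),\\
d_R(X_1\|X_3)&\le d_R(X_1\|X_2\mid X_2-X_3)+d_R(X_2\|X_3).
\end{aligned}
$$

### Subadditivity and Plünnecke–Ruzsa ([MK], Theorems 3 and 6)

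Let $X,Y_1,\dots,Y_n$ be independent, and put $T_j=Y_1+\dots+Y_j$. By (b), each factor on the left of
$$
\prod_{j=2}^n\frac{[X-T_{j-1}]\,[X-Y_j]}{[X-T_j]\,[X]}
=\frac{\prod_{j=1}^n[X-Y_j]}{[X-T_n]\,[X]^{n-1}}
$$
has mean at most $1$. So (2) gives
$$d_R(X\|Y_1+\dots+Y_n)\le\sum_{j=1}^n d_R(X\|Y_j).$$
This is Theorem 6, and the case $n=2$ is Theorem 3.

### The conditional bound ([MK], Theorem 4)

Let $Z_0,\dots,Z_n$ be a Markov chain whose consecutive pairs have densities, and put $M=(Z_1,\dots,Z_{n-1})$. Take the ratio in (c), with $k$ the product of the densities of the differences. Multiply it by the ratios in (a) for $(Z_0,Z_n)$ and for $(Z_0-Z_n,M)$. The product is
$$\frac{[Z_0]\,[Z_n]\,[M]\,\prod_{i=1}^n[Z_{i-1}-Z_i]}{[Z_0-Z_n,M]\,[Z_0,\dots,Z_n]} .$$
The Markov property says that
$$[Z_0,\dots,Z_n]=\prod_{i=1}^n[Z_{i-1},Z_i]\Big/\prod_{i=1}^{n-1}[Z_i].$$
Hence (2) gives
$$
h(Z_0-Z_n\mid M)\le\sum_{i=1}^n\big(h(Z_{i-1}-Z_i)+I(Z_{i-1};Z_i)\big)-\sum_{i=1}^{n-1}h(Z_i).\tag{3}
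$$
Apply this to a Markov chain $X_1,Y,X_2$, and subtract $h(X_1\mid Y)=h(X_1)-I(X_1;Y)$. The result is Theorem 4:
$$d_R(X_1\|X_2\mid Y)\le 2I(X_1;Y)+I(X_2;Y)+\tilde d_R(X_1\|Y)+\tilde d_R(Y\|X_2).$$

### The Balog–Szemerédi–Gowers bound ([MK], Theorem 5)

Let $X_2,Y_1,X_1,Y_2$ be a Markov chain in which $(X_2,Y_1)$, $(X_1,Y_1)$ and $(X_1,Y_2)$ all have the law of $(X,Y)$. Put
$$I=I(X;Y),\qquad D=\tilde d_R(X\|Y)+\tilde d_R(Y\|X),$$
$$\Delta=d_R(X_2\|Y_2\mid X_1,Y_1)+d_R(Y_2\|X_2\mid X_1,Y_1).$$
By the Markov property,
$$\Delta=2h(X_2-Y_2\mid X_1,Y_1)-h(X)-h(Y)+2I.$$
The case $n=3$ of (3) gives
$$h(X_2-Y_2\mid X_1,Y_1)\le 3h(X-Y)+3I-h(X)-h(Y).$$
Therefore
$$\Delta\le 8I+3D,$$
a bound of the same type as [T, Theorem 3.1].

The arXiv version of [MK] states $\Delta\le 3I+D$, which is false. Take $G=\mathbb Z/3\mathbb Z$. Let $Y_1$ be uniform on $G$ and let $N_1,N_2,N_3$ be uniform on $\{0,1\}$, all independent. Set
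$$X_1=Y_1+N_1,\qquad X_2=Y_1+N_2,\qquad Y_2=X_1-N_3 .$$
This is a Markov chain of the required form: each of the three pairs is uniform on the six points $(x,y)$ with $x-y\in\{0,1\}$. Thus $I=\log\frac32$ and $D=-2\log\frac32$. Also
$$h(X_2-Y_2\mid X_1,Y_1)=h(N_2+N_3)=\tfrac32\log2 .$$
So $\Delta=\log 2$, whereas $3I+D=\log\frac32$.

We do not revisit the weighted-sum bounds of [MK], which are deduced there from Theorems 1 and 3, or its applications to particular groups.
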